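\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\F}{{\cal F}}
\newcommand{\U}{{\cal U}}
\newcommand{\W}{{\cal W}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\step}[1]{\medskip\noindent(#1)\ }

\begin{document}

\begin{center}
{\LARGE A model with a wave equation behind the horizon}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fuzzball complementarity proposes that the response of a black hole microstate to a quantum with $E\gg T$ is dual to free fall in the classical interior. Mathur's model of this idea yields a Poisson drift through stages of microstates. We give a model in which the duality itself can be proved. Its stages are joined by independent Gaussian matrix elements, and hold no more states than the Bekenstein entropy allows. An explicit linear map takes infalling solutions of the Dirac equation, through the Schwarzschild horizon and down to any fixed radius, to approximate solutions of the model. The map works for every initial microstate, however entangled, and in the presence of external potentials. For a fixed envelope and narrow bands the error in norm is $O(T/E)$. Up to a logarithm, lengths down to $r_h(T/E)^{2/3}$ are resolved, where $r_h$ is the horizon radius. The Poisson drift is limited to $r_h(T/E)^{1/2}$ and does not respond to forces. We also find a sharp threshold: Gaussian couplings can imitate all driven radial evolutions on $\lambda\,(E/T)/\ln(E/T)$ stages if $\lambda<1/2$, and cannot if $\lambda>1/2$.
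\end{abstract}

\section{Introduction}

Pair creation at a smooth horizon makes black hole evaporation conflict with unitarity \cite{hawking}, and small corrections do not remove the conflict \cite{small}. In the fuzzball picture the microstates have no horizon and emit as ordinary bodies do \cite{rev1,rev2}. One must then ask what becomes of an object that falls in. The firewall argument \cite{amps} suggests that it is destroyed. The conjecture of fuzzball complementarity \cite{mp,mt1,mt2} offers another answer when the energy $E$ of the object is far above the Hawking temperature $T$: the motion it sets up among the microstates has an approximate dual description as infall in the classical geometry.

Mathur \cite{mathur} illustrated the conjecture by sorting the microstates into stages $n=0,1,2,\dots$. Each level decays, with amplitude $\epsilon$, into a band of spacing $\Delta$ at the next stage. He found the stage probabilities
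\begin{equation}
{\cal P}_n(t)=\frac{(\Gamma t)^n}{n!}e^{-\Gamma t},\qquad \Gamma=\frac{2\pi|\epsilon|^2}{\Delta},
\label{poisson}
\end{equation}
and read the drift $n\approx\Gamma t$ as motion towards the singularity. That the evolution really maps onto infall in the interior was left as a conjecture. No map of states was given, and $T/E$ does not enter (\ref{poisson}). Later reviews \cite{rev1,rev2} still treat the conjecture as a possibility illustrated by a bit model. We know of no model of it that comes with a duality map and an error estimate.

This paper supplies such a model. The steps are these.

\step{a} We show that (\ref{poisson}) is unchanged by any applied potential. The cascade therefore cannot describe a particle that responds to forces, and a different regime is needed.

\step{b} Absorbing the quantum multiplies the number of microstates by $e^\Sigma$, where
\[
\Sigma=E/T .
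\]
We arrange some of the new states in a ladder of $L\sim\Sigma/\ln\Sigma$ stages, each larger than the last by a power of $\Sigma$. The matrix elements between neighbouring stages are random. Only their variances and the mean energies of the stages are prescribed.

\step{c} We construct a linear map $\W$ from (Dirac wavefunction) $\otimes$ (initial microstate) to the states of the model. If $\U(t)$ is the evolution of the model and $\psi(t)$ is an exact infalling Dirac packet, we prove that
\begin{equation}
\big\|\,\U(t)\,\W(\psi(0)\otimes\chi)-\W(\psi(t)\otimes\chi)\big\|\le C\,\frac TE
\label{main}
\end{equation}
for every microstate $\chi$. This is the case of a fixed envelope and narrow bands. Theorem \ref{t1} also covers sharp packets, external potentials, and bands much wider than $T$. The quantum may be massive or massless and may carry angular momentum.

\step{d} We ask how many stages such a ladder can have if it is to imitate a radial line under all driving. Theorem \ref{t2} shows that the threshold is $\Sigma/(2\ln\Sigma)$, including the constant. Above it no choice of duality map can work.

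\step{e} We check that the same Hamiltonian emits the quantum with Boltzmann weight $e^{-E/T}$.

\step{f} Several earlier lines of work bear on the construction.

\medskip
(i) {\bf Hierarchies of states.} The stages, and their reading as a radial direction, are from \cite{mathur}. The role of the $e^\Sigma$ new states was stressed in \cite{mt2}. Statistically coupled stages of growing complexity are familiar in nuclear physics \cite{fkk}. Quantum walks on layered graphs reduce to walks on a chain \cite{childs}, and \cite{blh} treats random layered graphs, including cases where the reduction is approximate. There one follows a single symmetric state in each layer. We must carry the whole space of initial microstates, with couplings of random sign and a fixed supply of entropy.

\medskip
(ii) {\bf Emergent radial directions.} Hopping chains are known to simulate waves near horizons \cite{cj,morice}, and Krylov chains have been matched to near-horizon infall \cite{jeong}. That large random maps are nearly isometric is the basis of random tensor networks \cite{rtn}. We use both ideas.

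\medskip
(iii) {\bf Other models of infall.} Lowe and Thorlacius \cite{lt} identify the interior evolution with the mean field evolution of a spin system. The recent solvable model of \cite{aq} reconstructs a bulk fermion in the causal wedge and leaves the interior dynamics open. Our result differs in matching the wave equation behind the horizon, with an error governed by $T/E$.

\section{Modelling infall into a fuzzball}

We set $r_h=1$, so that $T=1/4\pi$ and $\Sigma=4\pi E$. The mass $M$ of the hole satisfies $T\ll E\ll M$.

\subsection{The golden rule cascade}

In \cite{mathur} a state at stage $n$ is labelled by band energies $E_1,\dots,E_n$, and the bands are taken to be continuous and infinitely wide. If $n$ is a position, a potential should add an energy $U_n(t)$ at stage $n$. The amplitudes then obey
\[
i\dot A^{(n)}=(E_1+\dots+E_n+U_n)A^{(n)}+\epsilon A^{(n-1)}+\frac{\epsilon^*}{\Delta}\int dE_{n+1}\,A^{(n+1)} ,
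\]
with symmetric limits on the integral. The solution of \cite{mathur} extends to
\[
A^{(n)}=(-i\epsilon)^ne^{-\Gamma t/2}\!\!\int_{0<t_1<\dots<t_n<t}\!\!d^nt\;
\exp\Big[-i\sum_jE_j(t-t_j)-i\int_0^tU_{n(s)}(s)\,ds\Big],
\]
where $n(s)$ counts the $t_j$ below $s$. To check this, note that differentiating the upper limit gives the term $\epsilon A^{(n-1)}$. The $E_{n+1}$ integral gives $2\pi\delta(t-t_{n+1})$ at an endpoint, and so contributes $-i\Gamma A^{(n)}/2$.

The potential enters the integrand only as a phase. Parseval's identity in $E_1,\dots,E_n$ removes this phase and leaves the volume $t^n/n!$. Hence (\ref{poisson}) holds for every $U_n(t)$.

The resolution is also limited. With at least two levels in each band, stage $n$ has at least $2^n$ states for each initial microstate, so the entropy allows only $n\le\Sigma/\ln2$. Wherever (\ref{poisson}) applies, the relative spread $n^{-1/2}$ is at least of order $(T/E)^{1/2}$.

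\subsection{The infall to be reproduced}\label{bulk}

We use Painlev\'e--Gullstrand coordinates,
\[
ds^2=-dt^2+(dr+v\,dt)^2+r^2d\Omega^2,\qquad v=r^{-1/2},
\]
which are regular at $r=1$. A Dirac partial wave of mass $m$ and angular quantum number $\kappa=\pm1,\pm2,\dots$ has two components and norm $\|\psi\|^2=\int|\psi|^2dr$. It obeys \cite{dirac}
\begin{equation}
i\partial_t\psi=\Big(\sigma_2\,p-\tfrac12\{v,p\}+\frac\kappa r\sigma_1+m\sigma_3+U(t,r)\Big)\psi,\qquad p=-i\partial_r .
\label{dirac}
\end{equation}
We have added a real external potential $U$.

Fix $0<r_-<1<r_+$ and $\eta>0$, and let $I=[r_-,r_+]$. We solve (\ref{dirac}) on $r>r_-/2$. At the inner edge both characteristic speeds $-v\pm1$ are negative. Thus no boundary condition is needed, and the evolution does not increase the norm.

Put $\mu^2=m^2+\kappa^2/r^2$ and $\Lambda=\sqrt{E^2-(1-v^2)\mu^2}$. The ingoing geodesic of energy $E$ has radial momentum, local energy and velocity
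\begin{equation}
k=\frac{\mu^2-E^2}{Ev+\Lambda},\qquad
\omega=\sqrt{k^2+\mu^2}=E+vk=\frac{E\Lambda+v\mu^2}{Ev+\Lambda},\qquad
u_0=\frac k\omega-v=-\frac\Lambda\omega .
\label{geo}
\end{equation}
The matrix $(\kappa/r)\sigma_1+k\sigma_2+m\sigma_3$ has eigenvalues $\pm\omega$. Let $e_\pm(r)$ be its unit eigenvectors, with phases fixed by $e_\pm^\dagger e_\pm'=0$, and let $R=(e_+,e_-)$. We make three assumptions.

\step{A} {\it The quantum is captured.} We have $m\le E$, $|\kappa|\le E/\eta$, and $\Lambda\ge\eta E$ on $I$.

\step{B} {\it It starts outside as an ingoing packet.} We have
\[
\psi(0,r)=e^{i\int_1^rk}\,e_+(r)f(r),\qquad \|f\|=1,\qquad \|\partial_r^jf\|\le P^j\quad(j\le5),
\]
with $f$ smooth and supported in $r>1$. Here $P\ge1$, and $1/P$ is the shortest length in the envelope. We follow the packet up to any time $t_*$ for which the geodesics $\dot r=u_0$ from the support of $f$ stay in $[r_-+\eta,r_+-\eta]$.

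\step{C} {\it The potential varies no faster than the packet.} It is smooth, and
\[
|\partial_t^i\partial_r^jU|\le P^{\max(1,\,i+j)}\qquad(i+j\le5).
\]

Below, $C$ and $c$ denote positive constants. They depend only on $r_\pm$, $\eta$ and the fixed exponents in the theorems. By (A) and (\ref{geo}), the functions $k/E$, $\omega/E$, $E/\omega$ and $R$ have all derivatives bounded uniformly in $E,m,\kappa$ on a fixed neighbourhood of $I$. Also $|u_0|\ge c$, so $t_*\le C$.

\subsection{A radial chain}

Substituting $\psi=e^{-iEt+i\int_1^rk}R\,\xi$ in (\ref{dirac}) gives exactly
\begin{equation}
\begin{aligned}
(i\partial_t-B_{11}-U)\,\xi_1-B_{12}\,\xi_2&=0,\\
(i\partial_t-B_{22}-U+2\omega)\,\xi_2-B_{21}\,\xi_1&=0 .
\end{aligned}
\label{system}
\end{equation}
Here $B=R^\dagger(\sigma_2p-\frac12\{v,p\})R$ is a symmetric first order operator with uniformly smooth coefficients. The component $\xi_2$ is far off resonance. Eliminating it in the manner of Foldy and Wouthuysen \cite{fw} suggests the scalar Hamiltonian
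\begin{equation}
h=B_{11}+B_{12}\frac1{2\omega}B_{21}=\frac1E\,p\,\alpha\,p+\tfrac12\{u,p\}+q .
\label{h}
\end{equation}
The second equality defines real, uniformly smooth functions $\alpha,u,q$. Since $(R^\dagger\sigma_2R)_{11}=k/\omega$ and $|(R^\dagger\sigma_2R)_{21}|=\mu/\omega$, we have
\[
\alpha=\frac{E\mu^2}{2\omega^3},\qquad u=u_0+O(1/E),
\]
and the last estimate holds for derivatives as well.

Take sites $r_n=1-na$ in $I$, with $a=(1-r_-)/L$. Those with $1\le n\le L$ are behind the horizon. The centred difference version of $h$ is
\[
(h_aF)(r)=\sum_\pm\Big[\frac{\alpha(r\pm\frac a2)}{Ea^2}\big(F(r)-F(r\pm a)\big)\mp\frac{i\,u(r\pm\frac a2)}{2a}F(r\pm a)\Big]+q(r)F(r).
\]
Its matrix elements define numbers $J_n>0$, $\varepsilon_n$ and $\theta_n$, with $\theta_0=0$:
\begin{equation}
J_ne^{i(\theta_n-\theta_{n-1})}=\Big[-\frac{\alpha}{Ea^2}-\frac{iu}{2a}\Big]_{r_n+a/2},\qquad
\varepsilon_n=\sum_\pm\frac{\alpha(r_n\pm\frac a2)}{Ea^2}+q(r_n).
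\label{J}
\end{equation}
Removing the phases and adding the potential gives the chain
\begin{equation}
\hat h=\sum_nJ_n\big(|n\rangle\langle n-1|+|n-1\rangle\langle n|\big)+\sum_nd_n|n\rangle\langle n|,\qquad d_n=\varepsilon_n+U(t,r_n).
\label{chain}
\end{equation}
For large $E$ and $P\le L\le E$, (\ref{J}) and assumption (C) give
\begin{equation}
cL\le J_n\le CL,\qquad |d_n|\le CL,\qquad |J_{n+1}-J_n|+|d_{n+1}-d_n|\le C .
\label{smooth}
\end{equation}

\subsection{The ladder of fuzzball states}

The initial hole has $D_0$ microstates of mass $M$. Physically $D_0$ is of order $e^{S_{bek}(M)}$, but we need only $D_0\ge\Sigma$. The Hilbert space is the direct sum of the following pieces.

\step{i} For $n\le0$, a space $\F_n$ of dimension $D_0$. The quantum is outside at $r_n$, and the hole is in one of its initial states.

\step{ii} For $1\le n\le L$, a stage $\F_n$ of dimension $D_n$. Its states are fuzzballs of mass near $M+E$. They come with no factorization into a particle and a hole.

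\step{iii} A space $\F_*$ containing the remaining fuzzballs of that mass. The total dimension of (ii) and (iii) is the Bekenstein number $N_f=D_0e^\Sigma$, rounded to an integer.

\medskip
Let $\Pi_n$ project onto $\F_n$. With energy measured from $M$, the Hamiltonian is
\begin{equation}
H=E+\sum_nJ_n\,(G_n+G_n^T)+\sum_nd_n\Pi_n+\sum_{n=1}^LK_n+H_* .
\label{H}
\end{equation}
Here $G_n$ maps $\F_{n-1}$ to $\F_n$. For $n\le0$ it is the identity. For $n\ge1$ all entries of all the $G_n$ are independent real Gaussians, of mean zero and variance $1/D_n$.

The term $K_n$ spreads the levels of stage $n$ into a band. It is any real symmetric traceless matrix on $\F_n$ with $\|K_n\|\le w$, fixed before the $G_n$ are drawn. Equally spaced levels between $-w$ and $w$ are one example. Finally, $H_*$ is any real symmetric matrix on $\F_L\oplus\F_*$. It describes whatever thermalization follows the fall.

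\subsection{The duality map}

Write the polar decomposition $G_n=V_n|G_n|$, where $|G_n|=(G_n^TG_n)^{1/2}$ and $V_n$ is an isometry. Define an isometry $W$ from (chain) $\otimes\,\F_0$ into the model by
\[
W(|n\rangle\otimes\chi)=V_nV_{n-1}\cdots V_1\chi\ \in\F_n\qquad(n\ge1).
\]
For $n\le0$ it simply places $\chi$ in $\F_n$. A Dirac wavefunction is sent to the chain by averaging its ingoing envelope over cells:
\[
({\cal A}\psi)_n=\frac{e^{-i\theta_n}}{\sqrt a}\int_{r_n-a/2}^{r_n+a/2}e^{-i\int_1^rk}\,e_+^\dagger\psi\;dr .
\]
Note that $\|{\cal A}\|\le1$. The duality map is $\W=W({\cal A}\otimes1)$. It does not depend on $f$, $U$, $t$ or the microstate. At $t=0$ it gives a plain product of an exterior packet and a microstate.

\begin{theorem}\label{t1}
Fix $\gamma>2$ and $0<\lambda<1/\gamma$, assume {\rm(A)}, and take
\begin{equation}
L=\lfloor\lambda\Sigma/\ln\Sigma\rfloor,\qquad b=\lfloor\Sigma^\gamma\rfloor,\qquad D_n=b^nD_0 .
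\label{choice}
\end{equation}
For sufficiently large $\Sigma$ the stages hold at most $2D_0e^{\gamma\lambda\Sigma}<N_f$ states, and the following is true with probability at least $1-4Le^{-D_0/2}$ over the $G_n$. For all packets and potentials obeying {\rm(B)} and {\rm(C)} with $P\le L$, all unit vectors $\chi\in\F_0$, and all $0\le t\le t_*$, the evolution $\U(t)$ generated by {\rm(\ref{H})} satisfies
\begin{equation}
\big\|\,\U(t)\,\W(\psi(0)\otimes\chi)-\W(\psi(t)\otimes\chi)\big\|\le C\delta,
\label{thm}
\end{equation}
where
\begin{equation}
\delta=\frac P\Sigma+\frac{P^3}{L^2}+\frac L{\sqrt b}+w\sqrt{\frac{1+w}{L}} .
\label{delta}
\end{equation}
Moreover $1-C\delta\le\|\W(\psi(t)\otimes\chi)\|\le1$.
\end{theorem}

Taking $\gamma=4$, $\lambda=1/5$, $w=0$ and $P$ fixed gives (\ref{main}). In general $\delta\to0$ whenever
\[
P\ll L^{2/3},\qquad w\ll L^{1/3}.
\]
The first condition gives the resolution quoted in the abstract. The second allows bands much wider than $T$. In this range the ladder energies lie within $O(L)\ll E$ of $M+E$, so it was consistent to count states at that mass.

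\subsection{The physical picture}

Random vectors in a space of much larger dimension are nearly orthogonal. Thus the columns of $G_n$ are nearly orthonormal, and every state of stage $n-1$ moves forward with the same amplitude $J_n$. The growth of entropy is what makes the fall independent of the microstate.

The golden rule applies when a band is much wider than the rate of transitions into it. We are in the opposite regime, $J_n\gg w$. The state leaves each stage before the levels there can dephase, so phases between different depths survive.

These phases matter within the range of the theorem. If $\mu$ is of order $E$ and $\Sigma^{1/2}\ll P\ll L^{2/3}$, the first term of (\ref{h}) produces large phases, of order $P^2/E$. The model then reproduces the spreading and interference of packets behind the horizon, on lengths below the Poisson width.

\section{Solving for the evolution}

We now prove Theorem \ref{t1}. We construct one envelope $F$ and show that it approximately solves, in turn, the Dirac equation, the chain and the ladder. At each step we use Duhamel's principle: if the evolution does not increase norms, the error of a trial solution is at most its initial error plus the time integral of the norm of its residual.

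The count of states follows from $b^L\le e^{\gamma\lambda\Sigma}$. For large $\Sigma$ we also have $L\le E$ and $L\le\sqrt b$.

\subsection{The envelope}

\step{a} Extend $\alpha,u,q,U$ to the real line by composing them with a fixed smooth map. This map is the identity near $I$, is constant far away, and takes values in the neighbourhood of $I$ used in section \ref{bulk}. Let $\phi$ solve
\[
i\partial_t\phi=(h+U)\phi,\qquad\phi(0)=f .
\]

The ratio $\mu^2(r)/\mu^2(1)$ is a convex combination of $1$ and $r^{-2}$. Hence $s=\sqrt{\alpha/\alpha(1)}$ is uniformly smooth and bounded away from zero. With $Y=\frac12\{s,p\}$ we have
\[
Y^2=p\,s^2p-\tfrac12(ss')'+\tfrac14s'^2 .
\]
So $h$ is a constant multiple of $Y^2$ plus a first order operator. It follows that $[Y^j,h]$ has order at most $j$, with bounded coefficients. By (C), $[Y^j,U]$ is a sum of terms $O(P^l)\,\partial_r^{\,i}$ with $l+i\le j$.

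Applying $Y^j$ to the equation, we see that ${\cal N}=\sum_{j\le5}P^{-j}\|Y^j\phi\|$ obeys ${\cal N}(t)\le{\cal N}(0)+C\int_0^t{\cal N}$. This norm is equivalent to the one with $\partial_r$ in place of $Y$, so Gr\"onwall's inequality gives $\|\partial_r^j\phi\|\le CP^j$. Using the equation for time derivatives, together with $P^2/E\le P$, we obtain
\begin{equation}
\|\partial_t^i\partial_r^j\phi\|\le CP^{i+j}\qquad(2i+j\le5).
\label{sob}
\end{equation}

\step{b} Let $\zeta$ be a smooth cutoff carried along the geodesics, $\partial_t\zeta+u_0\partial_r\zeta=0$, with $\zeta(0)=1$ on the support of $f$. The flow is uniformly smooth for $t\le t_*$. We can therefore choose $\zeta$ with bounded derivatives and with support within $\eta/2$ of the geodesics in (B). Put
\[
F=\zeta\phi .
\]
Then $F(0)=f$, $F$ obeys (\ref{sob}), and $F$ is supported in $I'=[r_-+\eta/2,r_+-\eta/2]$. Its residual is
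\[
\rho=(i\partial_t-h-U)F=i(u-u_0)\zeta'\phi-\frac1E[\,p\alpha p,\zeta\,]\phi .
\]
The commutator is of first order, so
\begin{equation}
\|\rho\|+P^{-1}\|\rho'\|\le CP/E .
\label{rho}
\end{equation}

\subsection{Comparing with the Dirac equation}

Let ${\cal D}=i\partial_t-B_{22}-U$. In (\ref{system}) we try
\[
\xi_1=F,\qquad\xi_2=g_1+g_2,\qquad g_1=\frac1{2\omega}B_{21}F,\qquad g_2=-\frac1{2\omega}{\cal D}g_1 .
\]
By (\ref{h}), the residuals of the two equations are exactly $\rho-B_{12}g_2$ and ${\cal D}g_2$. By (\ref{sob}) and (C), each factor of $B$ or ${\cal D}$ costs at most $CP$, while each factor $1/\omega$ gives $C/E$. Thus
\[
\|\xi_2\|\le CP/E,\qquad\|B_{12}g_2\|+\|{\cal D}g_2\|\le CP^3/E^2 .
\]
The exact solution starts from $\xi=(f,0)$, so Duhamel's principle gives
\begin{equation}
\big\|\psi(t)-e^{-iEt+i\int_1^rk}\,e_+F(t)\big\|\le C\big(P/E+P^3/E^2\big).
\label{d1}
\end{equation}

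\subsection{Comparing with the chain}

Taylor's formula with integral remainder gives
\[
\|(h_a-h)F\|\le Ca^2\big(\|F\|_{H^3}+E^{-1}\|F\|_{H^4}\big)\le Ca^2P^3,
\]
where $H^j$ is the usual Sobolev norm. With one more derivative the bound is $Ca^2P^4$.

Let $\hat F_n=\sqrt a\,e^{-i\theta_n}F(r_n)$. To pass from integrals to sums we use
\[
a\sum_n|g(r_n)|^2\le2\|g\|^2+2a^2\|g'\|^2 ,
\]
which follows by comparing $g(r_n)$ with $g(r)$ in each cell. Now $aP\le1$, and $F$ vanishes near the ends of the chain. With (\ref{rho}) we therefore get
\begin{equation}
\|\hat F\|\le C,\qquad\|(i\partial_t-\hat h)\hat F\|\le C\big(P/E+P^3/L^2\big).
\label{d2}
\end{equation}

The average of $F$ over a cell differs from its midpoint value by at most $Ca^{3/2}\|F''\|_{L^2({\rm cell})}$. Summing the squares and using (\ref{d1}), we find
\begin{equation}
\|{\cal A}\psi(t)-e^{-iEt}\hat F(t)\|\le C\big(P/E+P^3/L^2\big).
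\label{d3}
\end{equation}

\subsection{The random couplings}

Let $G$ be an $N\times D$ matrix of independent centred real Gaussians of variance $1/N$, with $y=D/N\le1$. Write $G=V|G|$ and $X=|G|-1$. We use the following bound on the extreme singular values \cite[Theorem II.13]{ds}: for $\tau>0$,
\begin{equation}
{\rm Prob}\big(\|X\|>(1+\tau)\sqrt y\,\big)\le2e^{-\tau^2D/2}.
\label{DS}
\end{equation}

\step{a} Since $G-V=VX$, we have $\|G-V\|\le2\sqrt y$ except with probability $2e^{-D/2}$.

\step{b} Let $K$ be a fixed real symmetric traceless $N\times N$ matrix, with eigenvalues $|\nu_i|\le w$. For a real unit vector $x$, the number $x^TG^TKGx$ is distributed as $N^{-1}\sum_i\nu_i(z_i^2-1)$, with $z_i$ independent standard Gaussians. For $|\tau|\le1/4$ we have $\mathbb E\,e^{\tau(z^2-1)}\le e^{2\tau^2}$. The exponential Markov inequality with $\tau=\sqrt y/4$ gives
\[
{\rm Prob}\big(|x^TG^TKGx|>13w\sqrt y\,\big)\le2e^{-13D/4+D/8}\le2e^{-3D}.
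\]
The unit sphere has a $\frac14$-net of at most $9^D$ points, and the norm of a symmetric matrix is at most twice the largest modulus of its quadratic form on this net. So $\|G^TKG\|\le26w\sqrt y$ except with probability $2\cdot9^De^{-3D}\le2e^{-D/2}$. Together with (a), this gives $\|V^TKV\|\le34w\sqrt y$.

\medskip
Apply (a) and (b) to each of the $L$ links, where $y=1/b$. With the probability stated in the theorem,
\begin{equation}
\|G_n-V_n\|\le2/\sqrt b,\qquad\|V_n^TK_nV_n\|\le34w/\sqrt b\qquad(1\le n\le L).
\label{good}
\end{equation}
The rest of the proof uses only (\ref{good}). This is why one draw of the couplings serves for all packets, potentials and microstates.

Drop the constant $E$ and write $H=H_0+Z+K+H_*$, where $K=\sum_nK_n$ and
\[
H_0=\sum_nJ_n(V_n+V_n^T)+\sum_nd_n\Pi_n,\qquad Z=\sum_nJ_n(G_n-V_n)+\text{transpose}.
\]
Since $V_n^TV_n=\Pi_{n-1}$, we have the exact relation
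\begin{equation}
H_0W=W(\hat h\otimes1).
\label{inter}
\end{equation}
The blocks $G_n-V_n$ have mutually orthogonal domains and mutually orthogonal ranges, so
\begin{equation}
\|Z\|\le\frac{4\max_nJ_n}{\sqrt b}\le\frac{CL}{\sqrt b}.
\label{Z}
\end{equation}

Let $Q_n=\Pi_n-V_nV_n^T$ for $n\ge1$, let $Q_n=0$ otherwise, and put $Q=\sum_nQ_n$. Thus $Q_n$ projects onto the states of stage $n$ that cannot be reached from the stage before. By (\ref{good}),
\begin{equation}
\|(1-Q)KW\|\le34w/\sqrt b .
\label{KW}
\end{equation}

\subsection{The width of the bands}

The remaining term $QKW$ need not be small, since its norm can be of order $w$. Its effect is small because no solution spends much time in the range of $Q$. We prove this by the positive commutator method of Kato \cite{kato}.

Choose weights $0\le c_n\le1$ with $|c_{n+1}-c_n|\le C/L$, equal to $1$ for $r_n\in I'$ and to $0$ at the last two sites at each end. Define the Hermitian operator
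\[
{\cal M}=i\sum_nc_n(V_n-V_n^T),\qquad\|{\cal M}\|\le2 .
\]
It vanishes on $\F_L\oplus\F_*$, so it commutes with $H_*$. Using $V_n^TV_n-V_nV_n^T=\Pi_{n-1}-\Pi_n+Q_n$, we compute
\begin{align*}
-i[H_0,{\cal M}]={}&2\sum_nJ_nc_nQ_n+2\sum_n(J_{n+1}c_{n+1}-J_nc_n)\Pi_n\\
&+\sum_n(J_{n+1}c_n-J_nc_{n+1})\big(V_{n+1}V_n+V_n^TV_{n+1}^T\big)\\
&+\sum_nc_n(d_n-d_{n-1})(V_n+V_n^T).
\end{align*}
By (\ref{smooth}), each sum other than the first has norm at most $C$. Also $\|[K+Z,{\cal M}]\|\le C(1+w)$.

Let $\Phi(t)$ be any normalized solution of the full model. Integrate $\frac d{dt}\langle{\cal M}\rangle=\langle i[H,{\cal M}]\rangle$ over $[0,t_*]$. The left side contributes at most $4$ in modulus, and $J_n\ge cL$. Hence
\begin{equation}
\int_0^{t_*}dt\sum_nc_n\|Q_n\Phi(t)\|^2\le\frac{C(1+w)}L .
\label{kato}
\end{equation}

\subsection{Adding the errors}

Put $\Psi(t)=W(\hat F(t)\otimes\chi)$. Since $\hat F_L=0$, we have $H_*\Psi=0$. By (\ref{inter}),
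\[
(i\partial_t-H)\Psi=W\big((i\partial_t-\hat h)\hat F\otimes\chi\big)-Z\Psi-(1-Q)K\Psi-QK\Psi .
\]
For any normalized solution $\Phi$,
\[
\big\langle\Phi(t),\Psi(t)-\U(t)\Psi(0)\big\rangle=-i\int_0^tdt'\,\big\langle\Phi,(i\partial_{t'}-H)\Psi\big\rangle .
\]
The first three terms of the residual contribute at most $C\delta$, by (\ref{d2}), (\ref{Z}) and (\ref{KW}). The last term is supported where $c_n=1$. By the Cauchy--Schwarz inequality and (\ref{kato}), it contributes at most
\[
\Big(\int dt'\sum_nc_n\|Q_n\Phi\|^2\Big)^{1/2}\Big(\int dt'\,\|K\Psi\|^2\Big)^{1/2}\le Cw\sqrt{\frac{1+w}L}.
\]
Since $\Phi(t)$ can be any unit vector, $\|\Psi(t)-\U(t)\Psi(0)\|\le C\delta$. Restoring the phase $e^{-iEt}$ and using (\ref{d3}) at times $0$ and $t$ gives (\ref{thm}).

Finally, the Poincar\'e inequality in each cell gives $\|{\cal A}\psi(0)\|^2\ge1-a^2P^2$. Unitarity of $\U$ and (\ref{thm}) then give the lower bound on the norm at time $t$. This proves Theorem \ref{t1}. \qed

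\section{Breakdown of the duality}

More stages would give a finer radial lattice. But the entropy $\Sigma$ must be shared among them, and with a smaller share each $G_n$ is further from an isometry. We now find where the ladder stops behaving as a line.

\subsection{The threshold}

Keep the stages $0,\dots,L$ and set $K_n=H_*=0$. We test the ladder with sources for its local operators, which are the occupation of a stage and the energy in a link. A {\it driving} is a choice of piecewise continuous real functions $d_n(t)$ and $0\le J_n(t)\le L$ for $0\le t\le2$. It is applied both to the ladder (\ref{H}) and to the chain (\ref{chain}), and we drop the constant $E$. The scale $J_n\sim L$ is the one needed to pass $L$ stages in a crossing time. Let $\hat\U(t)$ be the evolution of the chain.

\begin{theorem}\label{t2}
Let $\Sigma\to\infty$ with $D_0\ge\Sigma$ and with $\lambda>0$ fixed.

{\rm(a)} If $\lambda<\frac12$ and $L\le\lambda\Sigma/\ln\Sigma$, there are dimensions with $\sum_{n\ge1}D_n\le D_0e^\Sigma$ for which
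\[
\sup_{\rm drivings}\ \sup_{t\le2}\ \big\|\U(t)W-W(\hat\U(t)\otimes1)\big\|\to0
\]
in probability.

{\rm(b)} If $\lambda>\frac12$ and $L\ge\lambda\Sigma/\ln\Sigma$, take any dimensions $D_0\le D_1\le\dots\le D_L\le D_0e^\Sigma$. There is a driving, depending only on these dimensions, that takes the chain from site $0$ to site $L$ with certainty. For any fixed pure or mixed state on $\F_0$, the probability that it takes the ladder to stage $L$, averaged over the $G_n$, is at most $\exp(-cL^{1-\beta})$ for large $\Sigma$. Here $\beta$ is any fixed number with $1/(2\lambda)<\beta<1$.
\end{theorem}

Part (b) concerns only the stage probabilities. It therefore excludes every duality map that identifies the stage with the radius, for instance when the hole is maximally entangled with its radiation.

For (a), choose $2<\gamma<1/\lambda$ and take $D_n$ as in (\ref{choice}). Relations (\ref{inter}) and (\ref{Z}) hold for every driving. Duhamel's principle bounds the error by $8L/\sqrt b$, which tends to zero. We prove (b) in the next two subsections.

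\subsection{The loss at one link}

Switch on a single link, with pulse area $\Theta=\int J\,dt$ equal to an odd multiple of $\pi/2$. In the chain this moves the particle across the link with certainty. In the ladder, a state in the earlier stage is acted on by
\[
\cos(\Theta|G|)-iV\sin(\Theta|G|),
\]
and the first term stays behind. We have $\cos^2(\Theta|G|)=\sin^2(\Theta X)$. The law of $X$ is invariant under rotations, so
\[
\mathbb E\,\cos^2(\Theta|G|)=\ell\cdot1,\qquad\ell=\mathbb E\,{\rm tr}\,\sin^2(\Theta X),
\]
where ${\rm tr}=D^{-1}{\rm Tr}$. We claim that for large $D$, uniformly in $y\le1$,
\begin{equation}
\ell\ge c\,\Theta^2y\qquad\text{if}\quad\Theta\le\frac\pi{2\sqrt y}.
\label{loss}
\end{equation}

The entries of $G^TG-1$ have mean zero. Their variance is $1/N$ off the diagonal and $2/N$ on it. Since $G^TG-1=X(2+X)$,
\[
\mathbb E\,{\rm tr}\,X^2(2+X)^2=\frac{D+1}N\ge y .
\]
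Let $\Omega$ be the event $\|X\|\le\frac32\sqrt y$. If $\|X\|=(1+\tau)\sqrt y$, the trace above is at most $(1+\tau)^2(3+\tau)^2y$. Integrating the tail (\ref{DS}) over $\tau>\frac12$, we see that the complement of $\Omega$ contributes at most $y/2$ once $D$ exceeds an absolute constant. On $\Omega$ we have $\|2+X\|\le4$. Therefore
\[
\mathbb E\,[1_\Omega\,{\rm tr}\,X^2]\ge y/32 .
\]
On $\Omega$ we also have $\|\Theta X\|\le3\pi/4$, so $\sin^2(\Theta X)\ge c\,\Theta^2X^2$. This proves (\ref{loss}).

\subsection{Sharing the entropy}

Let $y_n=D_{n-1}/D_n\le1$. The bound on $D_L$ says that
\begin{equation}
\sum_{n=1}^L\ln(1/y_n)\le\Sigma .
\label{budget}
\end{equation}
Choose $\beta_1$ with $1/(2\lambda)<\beta_1<\beta$. For large $\Sigma$ we have $L\ln L\ge\Sigma/(2\beta_1)$. The average of the nonnegative numbers $\ln y_n^{-1/2}$ is then at most $\beta_1\ln L$. Hence at least $(1-\beta_1/\beta)L$ links have $y_n^{-1/2}\le L^\beta$. Mark $\lfloor L^{1-\beta}/4\rfloor$ of these links.

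Set $d_n=0$, and switch on the links $1,2,\dots,L$ one after another with strength $L$. On an unmarked link take $\Theta_n=\pi/2$. On a marked link let $\Theta_n$ be the largest odd multiple of $\pi/2$ not exceeding $\pi/(2\sqrt{y_n})$. Then $\Theta_n\ge\pi/(6\sqrt{y_n})$, so (\ref{loss}) gives $\ell_n\ge c$ on each marked link. The total time is
\[
\frac1L\sum_n\Theta_n\le\frac\pi2\Big(1+\frac14\Big)<2 .
\]

The chain ends at site $L$. In the ladder, amplitude left behind by one pulse is not moved by any later pulse. Up to a phase, the amplitude reaching $\F_L$ is therefore
\[
V_L\sin(\Theta_L|G_L|)\cdots V_1\sin(\Theta_1|G_1|)\,\chi .
\]
Average its squared norm over $G_L$, then over $G_{L-1}$, and so on. By independence the result is exactly
\[
\prod_{n=1}^L(1-\ell_n)\le\exp(-cL^{1-\beta}).
\]
Mixed states follow by linearity. This proves Theorem \ref{t2}. \qed

\medskip
The long pulses are needed only to reach the constant $\frac12$. With $\Theta_n=\pi/2$ on every link, the particle in the chain moves steadily inwards. By (\ref{loss}), (\ref{budget}) and convexity, the mean arrival probability in the ladder is then at most $\exp(-cLe^{-\Sigma/L})$. This already tends to zero for $\lambda>1$.

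\section{Fuzzball complementarity}

\subsection{Old holes and the firewall argument}

The vector inside the norm in (\ref{thm}) is linear in $\chi$. The theorem thus bounds an operator norm on $\F_0$, and tensoring with another system does not change that norm. So (\ref{thm}) holds, with the same constant, when the hole is maximally entangled with its earlier radiation.

In the dual description this entanglement stays in the factor $\chi$, while the quantum remains in the pure state $\psi(t)$ up to the error $\delta$. An observable $O$ of the chain is represented by $W(O\otimes1)W^\dagger$. This operator is the same for all microstates and does not act on the radiation. There is no conflict with \cite{amps}, since the dual description contains no interior partners of the Hawking quanta. This realizes dynamically the counting argument of \cite{mt2}.

Two extensions are immediate.

\step{a} A spread $w_0$ in the energies of the initial microstates adds at most $w_0t_*$ to the error. A broad range of masses can be cut into narrow windows, each with its own ladder.

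\step{b} Each of the $O(\Sigma^2)$ partial waves obeying (A) can be given its own ladder. Since $\gamma\lambda<1$, these ladders still fit within $N_f$ states. The failure probability is multiplied by the number of ladders. Errors in different ladders are orthogonal, so (\ref{thm}) holds for superpositions of such partial waves in a spherically symmetric potential.

\subsection{Radiation from the same Hamiltonian}

Set $U=0$. Then $H$ is real and symmetric, so $\U=e^{-iHt}$ obeys $\U^T=\U$. Let $g$ be a normalized ingoing packet on the sites $n\le0$. Complex conjugation reverses the current, so $\bar g$ is outgoing. Let $\Pi_g=|g\rangle\langle g|\otimes1$, and let $\Pi_{\rm in}$ project onto all $N_f$ fuzzballs of mass $M+E$. Averaged over microstates, the probabilities of absorbing $g$ and of emitting $\bar g$ are
\[
{\cal P}_{\rm abs}=\frac1{D_0}\Tr\big(\Pi_{\rm in}\,\U\,\Pi_g\,\U^\dagger\big),\qquad
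{\cal P}_{\rm em}=\frac1{N_f}\Tr\big(\Pi_{\bar g}\,\U\,\Pi_{\rm in}\,\U^\dagger\big).
\]
Transposing inside the second trace turns it into the first. This is the usual argument of detailed balance, and it gives
\[
{\cal P}_{\rm em}=\frac{D_0}{N_f}\,{\cal P}_{\rm abs}=e^{-E/T}\,{\cal P}_{\rm abs},
\]
the relation found for black holes by Hartle and Hawking \cite{hh}.

Now let $g$ be ${\cal A}\psi(0)$, normalized, and suppose that the geodesics in (B) have passed $r=1-\eta$ by time $t$. Then $\hat F(t)$ vanishes on the exterior sites, and our estimates give ${\cal P}_{\rm abs}=1-O(\delta^2)$. One unitary evolution thus absorbs the quantum as the classical hole does, reproduces its fall, and emits it with thermal weight.

\section{Discussion}

The model of \cite{mathur} showed that a hierarchy of microstates can produce a steady drift. We have shown that such a hierarchy can reproduce the wavefunction of an infalling quantum behind the horizon, including its phases and its response to forces. No individual matrix element has to be tuned. The condition $E\gg T$ acquires a quantitative role: with Gaussian couplings, each radial cell costs an entropy of about $2\ln(E/T)$, and the quantum supplies only $E/T$.

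The limits of the result should be kept in view. The numbers $J_n$ and $\varepsilon_n$ were chosen to match the geometry, and the ladder depends on $E$, $m$ and $\kappa$. We have not derived them from string theory, so the conjecture remains open for actual fuzzballs. The model follows one quantum at a time and omits the emission of soft quanta during the fall. Theorem \ref{t2} is sharp for Gaussian couplings under arbitrary driving. It does not apply to couplings tuned to be exact isometries, and we do not claim that the exponents in (\ref{delta}) are optimal.

The proof does say what to look for in a microscopic theory such as the D1D5 CFT. Randomness entered Theorem \ref{t1} only through (\ref{good}). Any Hamiltonian of the form (\ref{H}) that obeys these two bounds has the same dual interior.

\end{document}
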